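# Tame Geiß–Leclerc–Schröer algebras: a short proof by trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Lin, Lu and Ruan classified the representation-tame GLS algebras. We give a short proof based on one transfer lemma and a few small trees. It uses no hypercritical algebras, no list of valued Dynkin or affine diagrams, and no Auslander–Reiten theory. We also give short proofs of their two companion theorems, on the Auslander–Reiten quiver in type $\widetilde{CD}_n$ and on rank vectors.

## 1. Introduction

As in [DLLR], $k$ is an algebraically closed field of characteristic $0$. Modules are finite-dimensional right modules, and *tame* means representation-infinite and not wild.

Let $Q$ be a finite connected acyclic quiver with integer weights $d_i\ge1$ on its vertices. Call $i$ *light* if $d_i=1$ and *heavy* otherwise. The algebra $H(Q,d)$ is obtained by adding a loop $\varepsilon_i$ at each heavy vertex and imposing

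$$\varepsilon_i^{d_i}=0,\qquad \varepsilon_i^{d_i/g}\alpha=\alpha\,\varepsilon_j^{d_j/g}\quad\text{for each }\alpha:i\to j\text{ with }g=\gcd(d_i,d_j)>1.$$

These are exactly the connected algebras $H(C,D,\Omega)$ of [GLS]. Indeed, $D=\operatorname{diag}(d_i)$, and $c_{ij}=-g_{ij}d_j/\gcd(d_i,d_j)$ when $g_{ij}$ arrows join $i$ and $j$. In this notation the main classification theorem of [DLLR] reads as follows.

**Theorem A.** *$H(Q,d)$ is tame if and only if one of the following holds.*

1. *$Q$ is Euclidean and all weights are $1$.*
2. *$Q$ is $\bullet\to\bullet$ with both weights $4$.*
3. *$Q$ is $\bullet\to\bullet\to\bullet\to\bullet$ with all weights $2$.*
4. *(Type $\widetilde C_n$, $n\ge2$.) $Q$ is a path on $n+1$ vertices with weights $2,1,\dots,1,2$.*
5. *(Type $\widetilde{CD}_n$, $n\ge2$, where $\widetilde{CD}_2=\widetilde B_2$.) $Q$ is a path on vertices $1,\dots,n-1$ with two further leaves $+,-$ attached to $n-1$. Here $d_1=2$ and all other weights are $1$.*

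*In (4) and (5) the orientation is arbitrary.*

### Previous work

The representation-finite algebras were found in [GLS]. Constant weights were treated by Skowroński [Sk], and type $\widetilde C_n$ by Huang, Lin and Su [HLS].

The only complete proof of Theorem A known to me is that of [DLLR]. It removes the indefinite Cartan matrices by a dimension formula and quotes [Sk] for constant weights. It then runs through the valued Dynkin and affine diagrams, using Galois coverings and Unger's list of hypercritical algebras. Tameness in type $\widetilde{CD}_n$ is deduced from a description of the whole Auslander–Reiten quiver, which takes three sections and three appendices.

### What is new

The theorems are those of [DLLR]. The simplifications are these.

- All wildness, including that for constant weights, comes from wild quivers. We use subposets of the covering that need not be convex, and this removes the need for algebras with relations as witnesses.
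- The lemma that transfers wildness also proves tameness in type $\widetilde{CD}_n$, in a few lines.
- In the companion Theorems B and C, two $2\times2$ computations and one trace replace the appendices and the Jordan block calculations.

### Results quoted for Theorem A

Each of the following is also an input to [DLLR].

- **(I1)** A finite-dimensional algebra is either wild or has the following property, and not both: in each dimension, its indecomposables lie in finitely many polynomial families $N(\lambda)$, $\lambda\in k$. Constant families are allowed [Dr].
- **(I2)** A connected acyclic quiver is representation-finite if it is Dynkin, tame if it is Euclidean, and wild otherwise (Gabriel, Donovan–Freislich, Nazarova). In particular, it is wild if it properly contains a Euclidean quiver.
- **(I3)** String algebras are not wild [BR].
- **(I4)** $H(Q,d)$ is representation-finite if $Q$ is a path with weights $(d)$, $(3,1)$, $(3,3)$, $(2,2)$, $(2,2,2)$, $(2,2,1)$ or $(2,1,\dots,1)$ [GLS, Prop. 13.1].
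- **(I5)** The two individual algebras (2) and (3) are not wild [Sk, Prop. 2]. For (2) see also [HM].

### Credit for ideas

Lemma 1 is the classical parameter count; compare [Dr, Pe]. Lemma 2 uses an argument of Gordon and Green [GG]. Lemma 3 is in the spirit of the cleaving diagrams of [BGRS]. The grading, the unfolding of $\widetilde{CD}_n$ to $\widetilde C_{2n-2}$, and several of the convex trees below appear in [DLLR]. Describing symmetric bands by two involutions comes from the theory of clans [CB, GP].

## 2. Three lemmas

Call a functor $F$ *finite-to-one* if, for every $m$ and $Y$, only finitely many isomorphism classes of $m$-dimensional modules $X$ satisfy $FX\cong Y$.

**Lemma 1.** *Let $A,A'$ be finite-dimensional algebras, and let $F:\operatorname{mod}A\to\operatorname{mod}A'$ be $k$-linear, right exact and finite-to-one. If $A$ is wild, so is $A'$. If $A$ has infinitely many isomorphism classes of modules in one dimension, then $A'$ is representation-infinite.*

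*Proof.* We have $F=-\otimes_AP$ with $P=F(A)$. So $\dim FX\le\dim X\dim P$, which gives the second claim.

Suppose $A$ is wild. By definition, each pair $u$ of $m\times m$ matrices then gives an $A$-module $X_u$, polynomial in $u$ and of dimension proportional to $m$. Moreover, $X_u\cong X_{u'}$ only if $u$ and $u'$ are simultaneously conjugate. Thus $\dim FX_u\le cm$ for a constant $c$.

Suppose $A'$ is not wild. Taking direct sums in (I1), we see that all $A'$-modules of dimension at most $cm$ lie in finitely many polynomial families $N(\lambda)$, with $\lambda\in k^r$ and $r\le cm$. For each family put

$$Z=\{(u,\lambda):FX_u\cong N(\lambda)\}.$$

The condition says that some $A'$-linear surjection $X_u\otimes_kP\to N(\lambda)$ has kernel spanned by the elements $xa\otimes p-x\otimes ap$. So $Z$ is constructible, by Chevalley's theorem.

The fibre of $Z$ over each $\lambda$ is a finite union of $GL_m$-orbits. Hence $\dim Z\le m^2+cm$. The projections of the finitely many sets $Z$ cover all pairs $u$, so $2m^2\le m^2+cm$. This is false for $m>c$. ∎

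In particular, an algebra with a wild quotient is wild.

Grade $H=H(Q,d)$ by $\deg\varepsilon_i=1/d_i$, with the arrows of $Q$ in degree $0$. For a finite set $S\subset Q_0\times\mathbb Q$, define an algebra with matrix multiplication:

$$E_S=\bigoplus_{(i,s),(j,t)\in S}e_iH_{t-s}e_j .$$

**Lemma 2.** *There is a right exact finite-to-one functor $\operatorname{mod}E_S\to\operatorname{mod}H$.*

*Proof.* Let $P=\bigoplus_{(i,s)\in S}e_iH$, with the generator of the summand $(i,s)$ placed in degree $s$. Then $P$ is graded projective and $E_S=\operatorname{End}^{\rm gr}(P)$. Put $FX=X\otimes_{E_S}P$.

The natural map $X\to\operatorname{Hom}^{\rm gr}(P,FX)$ is bijective, because both sides are right exact and it is bijective for $X=E_S$. So the *graded* module $FX$ determines $X$.

Now fix $X$, and suppose $FX'\cong FX$ as ungraded modules. Let $N$ be a graded indecomposable summand of $FX'$. Choose $f:N\to FX$ and $g:FX\to N$ with $gf=1$. Their homogeneous components satisfy $\sum_t g_{-t}f_t=1$ in the local ring $\operatorname{End}^{\rm gr}(N)$, so one term is invertible.

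Thus $N$ is a shift of a graded summand of $FX$. Only finitely many shifts are possible, since $N$ lives in the finitely many degrees where $P\neq0$. As $\dim FX'$ is fixed, there are only finitely many possibilities for the graded module $FX'$, and hence for $X'$. ∎

Order $Q_0\times\mathbb Q$ by declaring $(i,s)\le(j,t)$ if there is a path of degree $t-s$ from $i$ to $j$, loops allowed. Call $S$ *short* if $t-s<1$ whenever $(i,s)\le(j,t)$ in $S$.

**Lemma 3 (tree test).** *Let $S$ be short, and suppose its Hasse diagram is a tree $T$. If $T$ is wild, then $H$ is wild. If $T$ is Euclidean, then $H$ is representation-infinite.*

*Proof.* Every defining relation of degree less than $1$ is a difference of two paths. So for $(i,s)\le(j,t)$ in $S$, sending every path to $1$ defines a surjection $e_iH_{t-s}e_j\to k$. For all other pairs, $e_iH_{t-s}e_j=0$. Together these maps give an algebra surjection from $E_S$ onto the incidence algebra of $S$, which is $kT$. Apply Lemmas 1 and 2. ∎

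## 3. Proof of Theorem A

If all weights are $1$, use (I2). So assume there is a heavy vertex. In Steps 1–4 we assume that $H$ is not wild. We show that it is either listed in (I4), or is one of (2)–(5) and is representation-infinite.

We use two reductions.

- *Duality.* Reversing all arrows replaces $H$ by $H^{\rm op}$ and preserves the representation type.
- *Lightening $x$.* To prove wildness, we may delete the vertices not under discussion. If all remaining neighbours of $x$ are light, we may also set $d_x=1$. Both operations pass to a quotient algebra.

A dash denotes an arrow, or a covering relation, of either direction.

### Step 1. $Q$ is a tree

Choose a heavy vertex $h$ that cannot be reached from any other heavy vertex. Take $S=(Q_0\times\{0\})\cup\{(h,1/d_h)\}$. No relation of degree less than $1$ affects paths ending at $h$. So $E_S$ is the path algebra of $Q$ with one new leaf attached at $h$.

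If $Q$ contained an unoriented cycle or a multiple arrow, this quiver would be wild, and so would $H$. Hence $Q$ is a tree.

From now on, let $\ell$ be the largest weight and write $i_t=(i,t/\ell)$. A set is short when comparable elements have subscripts differing by less than $\ell$.

### Step 2. The case $\ell\ge3$

Let $b$ have weight $\ell$. Each row below lists a short set $S$ by giving all the edges of its Hasse diagram. That diagram is a tree properly containing the Euclidean diagram in the last column. So the configuration and its dual are excluded.

| | Configuration | Hasse diagram | Contains |
|---|---|---|---|
| (a) | $b\to c$, $1<d_c<\ell$ | $b_0<b_1<b_2<z$; $\ b_0<c_0>c_{-r}$; $\ b_1<c_1>c_{1-r}$ | $\widetilde E_6$ |
| (b) | $b\to c$, $d_c=1$, $\ell\ge4$ | $b_0<b_1<b_2<b_3$; $\ b_t<c_t$ for $t=0,1,2$ | $\widetilde D_5$ |
| (c) | $b\to c$, $d_c=\ell\ge5$ | $b_0<b_1<b_3<b_4$; $\ b_1<c_1$; $\ c_{-1}<c_1<c_2$ | $\widetilde D_5$ |
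| (d) | $a-b\to c$, $d_c=1$ | $b_0<b_1<b_2$; $\ a_1-b_1<c_1$; $\ b_0<c_0$ | $\widetilde D_4$ |
| (e) | $a-b\to c$, $d_c=\ell$ | $b_0<b_1<b_2$; $\ a_1-b_1<c_1$; $\ c_{-1}<c_1$ | $\widetilde D_4$ |
| (f) | $b-c-x$, $d_c=1$; lighten $x$ | $b_0<b_1<b_2$; $\ b_t-c_t-x_t$ for $t=0,1,2$ | $\widetilde E_6$ |

In (a), put $r=\ell/d_c$, and take $z=b_3$ if $\ell\ge4$ and $z=c_2$ if $\ell=3$. Two elements $c_s,c_t$ are comparable only if $s-t\in r\mathbb Z$. Since $r>1$, and $r=3/2$ when $\ell=3$, there are no further edges. In the other rows every loop at $b$ or $c$ raises the subscript by $1$, and the order can be read off directly.

By (a), all neighbours of $b$ have weight $1$ or $\ell$. By (d) and (e), every vertex of weight $\ell$ has at most one neighbour. By (f), $Q$ therefore has at most two vertices. By (b) and (c), the weights are $(\ell)$, $(3,1)$, $(3,3)$ or $(4,4)$.

The first three are in (I4). The last is case (2). There, row (c) without $b_4$ is a short set of shape $\widetilde D_5$, so $H$ is representation-infinite.

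### Step 3. The case $\ell=2$ with two adjacent heavy vertices

Call an arrow $a\to b$ *heavy* if both its ends are heavy. For such an arrow put

$$S_0=\{i_1:i\in Q_0\}\cup\{a_2,b_0\}.$$

There is no path from $b$ to $a$, so $b_0$ and $a_2$ are incomparable. Thus $S_0$ is short, and its Hasse diagram is $Q$ with one new leaf at $a$ and one at $b$. If $a$ or $b$ had three neighbours in $Q$, this tree would properly contain $\widetilde D_4$. So each has at most two.

*Suppose that for some heavy arrow, both $a$ and $b$ have two neighbours.* The tree then contains $\widetilde D_5$, so it equals $\widetilde D_5$. Hence $Q$ is $x-a\to b-y$, and $H$ is representation-infinite.

If $y$ is light, we can add $y_0$ to $S_0$ as a new leaf at $b_0$. If $y$ is heavy and $y\to b$, we can add $y_2$ as a new leaf at $y_1$. Both enlarged sets are short and give wild trees. So $y$ is heavy and $b\to y$. Dually, $x$ is heavy and $x\to a$. This is case (3).

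*Suppose instead that every heavy arrow has a leaf as one end.* By duality, assume $a\to b$ is heavy and $a$ is a leaf. If $|Q_0|\le3$, then $H$ is in (I4).

Otherwise $Q$ contains $a\to b-c-x$. The vertex $c$ is light, since neither $b$ nor $c$ is a leaf. Lighten $x$ and take the short set with Hasse diagram

$$a_2>a_1<b_1>b_0,\qquad b_t-c_t-x_t\quad(t=0,1).$$

It has arms of lengths $2,2,3$ at $b_1$. So it properly contains $\widetilde E_6$, a contradiction.

### Step 4. The case $\ell=2$ with no two heavy vertices adjacent

There are now no relations of degree less than $1$. For $S=\{i_0,i_1:i\in Q_0\}$, the algebra $E_S$ is therefore a path algebra $kQ'$. The quiver $Q'$ consists of two copies of $Q$, joined by an arrow $h_0\to h_1$ for each heavy $h$. It must be Dynkin or Euclidean.

- If there are at least two heavy vertices, then $Q'$ contains a cycle, so it is a cycle. Thus heavy vertices have one neighbour in $Q$ and light vertices have two. This is case (4).
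- If there is one heavy vertex and $Q'$ is a path, then $Q$ is a path with weights $(2,1,\dots,1)$, as in (I4).
- If there is one heavy vertex and the tree $Q'$ has a branch point, then by symmetry it has at least two. So it is of type $\widetilde D$, with one branch point in each copy of $Q$. This is case (5).

In the first and third cases $Q'$ is Euclidean, so $H$ is representation-infinite.

### Step 5. The algebras (2)–(5) are not wild

Cases (2) and (3) are (I5). The algebras in (4) are string algebras, so (I3) applies. Let $\Lambda$ be as in (5).

Suppose the leaf $+$ is a source. Replace the map $X_+\to X_{n-1}$ by the projection of $X_{n-1}$ onto its cokernel. This reflection functor is right exact. It is finite-to-one, because its value and $\dim X_+$ determine $X$. The same applies to $-$. By Lemma 1, we may therefore assume that the arrows at the two leaves are $\gamma_\pm:n-1\to\pm$.

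Let $\Sigma$ be the string algebra of type $\widetilde C_{2n-2}$ on the symmetrically oriented line

$$1-\cdots-(n-1)\to0\leftarrow(n-1)'-\cdots-1',$$

whose left half is oriented as in $Q$. Let $\sigma$ be the automorphism exchanging $i$ and $i'$.

A $\Lambda$-module $X$ is the same thing as a pair $(M,s)$, where $M$ is a $\Sigma$-module and $s$ is a linear involution with $s(ma)=s(m)\sigma(a)$. Explicitly, put $M_i=M_{i'}=X_i$ and $M_0=X_+\oplus X_-$. The two arrows into $0$ act by $(\gamma_+,\gamma_-)$ and $(\gamma_+,-\gamma_-)$. The involution exchanges $M_i$ and $M_{i'}$, and acts by $\pm1$ on $X_\pm$. Conversely, $X_\pm$ are recovered as the eigenspaces of $s$ on $M_0$.

Define

$$\operatorname{Res}(M,s)=M,\qquad \chi(M,s)=(M,-s),\qquad \operatorname{Ind}M=(M\oplus\sigma M,\ \text{swap}).$$

The submodules $\{(m,\pm sm)\}$ show that

$$\operatorname{Ind}\operatorname{Res}X\cong X\oplus\chi X.\tag{$*$}$$

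By Krull–Schmidt, the exact functor $\operatorname{Res}$ is finite-to-one. Since $\Sigma$ is not wild, neither is $\Lambda$, by Lemma 1. This proves Theorem A. ∎

## 4. The Auslander–Reiten quiver in type $\widetilde{CD}_n$

Give $\Lambda$ the orientation $1\to\cdots\to n-1\to\pm$. A *word* is a finite sequence of signs. Its inverse is obtained by reversing it and changing all signs. A word is *primitive* if it is nonempty and not a proper power.

**Theorem B** [DLLR]. *The components of the Auslander–Reiten quiver of $\Lambda$ are:*

1. *one component containing all preprojective and preinjective indecomposables, of the form $\mathbb ZD_\infty$ with a copy of $Q^{\rm op}$ removed;*
2. *one component $\mathbb ZD_\infty$ for each word $v$, possibly empty;*
3. *one component $\mathbb ZA_\infty^\infty$ for each pair $\{u,u^{-1}\}$ with $u\ne u^{-1}$;*
4. *one tube of rank $n-1$;*
5. *two tubes of rank $2$ for each pair $\{v,v^{-1}\}$ with $vv^{-1}$ primitive;*
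6. *a family of homogeneous tubes for each primitive word $u$, up to rotation and inversion. The family is indexed by $(k^*\setminus\{\pm1\})/(\lambda\sim\lambda^{-1})$ if $u$ is a rotation of some $vv^{-1}$, and by $k^*$ otherwise.*

We use the same two published results as [DLLR].

**(I6)** [RR, Thm. 3.8] The functors $\operatorname{Ind}$ and $\operatorname{Res}$ take almost split sequences, and minimal left or right almost split maps, to direct sums of such. They preserve projectives and injectives, and so commute with $\tau^{\pm1}$.

For a word $u$ of length $m$, let $w(u)$ be the following string of $\Sigma$. It starts at $1$ and crosses the line $m+1$ times. Between crossings it turns through the loops, with exponents $u_1,\dots,u_m$.

**(I7)** [HLS, Thm. A and §3] The Auslander–Reiten components of $\Sigma$ are:

- One component containing all preprojectives and preinjectives. It is $\mathbb ZA_\infty^\infty$ with the $2n-1$ vertices between each $I_i$ and $P_i$ removed.
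- One tube of rank $2n-2$. Its mouth is $U,S_2,\dots,S_{n-1},\sigma U,S_{2'},\dots,S_{(n-1)'}$ in cyclic order. Here $U$ is uniserial with composition factors $1,1,2,\dots,n-1,0$.
- One component $\mathbb ZA_\infty^\infty$ through each isomorphism class of string modules $M(w(u))$ or $\sigma M(w(u))$. These components are distinct.
- The homogeneous tubes of band modules.

*Proof of Theorem B.* Let $M$ be an indecomposable $\Sigma$-module. Then $\operatorname{End}(\operatorname{Ind}M)=\operatorname{End}M\oplus\operatorname{Hom}(M,\sigma M)$. Modulo its radical, this algebra is $k$ if $\sigma M\not\cong M$, and $k[t]/(t^2-1)$ otherwise.

In the first case $\operatorname{Ind}M$ is indecomposable. In the second, $(*)$ gives $\operatorname{Ind}M=X\oplus\chi X$ with $X\not\cong\chi X$ and $\operatorname{Res}X=M$. Again by $(*)$, every indecomposable $\Lambda$-module arises in this way, from a unique $\sigma$-orbit.

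By (I6), a $\sigma$-orbit of components without fixed vertices gives its quotient by $\sigma$. If $\sigma$ reflects $\mathbb ZA_\infty^\infty$ in a row, then a mesh on that row has middle term $E\oplus\sigma E$. It induces two meshes, each with middle term $\operatorname{Ind}E$. So the fixed row splits in two, the other rows are identified in pairs, and we obtain $\mathbb ZD_\infty$.

**Strings.** On the first component in (I7), $\sigma$ exchanges $P_i$ with $P_{i'}$ and $I_i$ with $I_{i'}$. So it is the reflection on their rows and, moving outwards, on every row. This gives (1). On the tube, $\sigma$ is the rotation $\tau^{n-1}$. This gives (4).

The inverse of $w(u)$ is $w(u^{-1})$ if $u$ has odd length, and $\sigma w(u^{-1})$ if it has even length. So the $\sigma$-orbits of the remaining string components correspond to the pairs $\{u,u^{-1}\}$.

If $u\ne u^{-1}$, two components are exchanged, which gives (3). Otherwise $u=v^{-1}v$ for a unique $v$, and $\sigma$ flips the string $w(u)$. It then exchanges the two successors of $M(w(u))$, which are obtained by adding a hook at either end. So $\sigma$ is a reflection, which gives (2).

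**Bands.** The signs at the turns of a band form a periodic sequence. Hence $\sigma$-orbits of bands correspond to primitive words $u$, up to rotation and inversion.

Regard a band as a quiver $Z$ whose underlying graph is a cycle, with a map $\pi$ to the quiver of $\Sigma$. A *local system* $L$ is a representation of $Z$ by isomorphisms. It is determined by its monodromy. The tube $\mathcal T_\lambda$ consists of the modules $\pi_*L$ whose monodromy is a Jordan block $J_j(\lambda)$. The almost split sequence at its mouth has middle term given by $J_2(\lambda)$ [BR].

If $\sigma$ moves the band, we get one homogeneous tube for each $\lambda\in k^*$.

Otherwise $Z$ has an automorphism $\rho$ with $\pi\rho=\sigma\pi$, and $\sigma\pi_*L\cong\pi_*\rho^*L$. A band is primitive and does not backtrack, so only the identity of $Z$ preserves $\pi$. Hence $\rho$ is unique and has order two. It cannot reverse an arrow. So exactly one of the following holds.

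- $\rho$ is the *half-turn*. This happens exactly when $u$ has odd length. Then $\sigma$ fixes every $\mathcal T_\lambda$.
- $\rho$ is a *reflection* fixing two vertices, both over $0$. This happens exactly when $u$ is a rotation of some $vv^{-1}$, and the fixed vertices determine $\{v,v^{-1}\}$. Then $\sigma\mathcal T_\lambda=\mathcal T_{\lambda^{-1}}$. So each pair $\{\lambda,\lambda^{-1}\}$ with $\lambda\ne\pm1$ gives one homogeneous tube.

It remains to treat a tube fixed by $\sigma$. By (I6), the $\Lambda$-modules over it form a two-sheeted covering of that tube. They therefore form two homogeneous tubes or one tube of rank $2$, according as $\tau X=X$ or $\tau X=\chi X$ at the mouth.

To decide which, note that an exact sequence of $\Lambda$-modules is almost split if its restriction is. Indeed, any $\Sigma$-linear section or lifting can be averaged over $\{1,s\}$ to a $\Lambda$-linear one. Note also that a lift of $\rho$ to an involution of $L$ makes $\pi_*L$ a $\Lambda$-module.

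For the half-turn, a local system with such a lift is a local system on $Z/\rho$. If its monodromy is $R$, then $L$ has monodromy $R^2$, and $\chi$ replaces $R$ by $-R$. Take $R=J_2(\mu)$ with $\mu^2=\lambda$. Since $R^2$ is conjugate to $J_2(\lambda)$, this gives an almost split self-extension of the mouth module. So we get one homogeneous tube for each $\mu\in k^*$, which completes (6).

For the reflection, trivialise $L$ on one half of $Z$. A lift is then a pair of involutions $p,q$ of one vector space, namely the actions at the two fixed vertices. The monodromy is $pq$. Write $X_v(\eta,\eta')$ for the module given by the scalars $p=\eta$ and $q=\eta'$ in $\{\pm1\}$. Now take

$$p=\eta\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad q=\eta'\begin{pmatrix}1&1\\0&-1\end{pmatrix},\qquad pq=\eta\eta'\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

This gives an almost split sequence starting at $X_v(\eta,\eta')$ and ending at $X_v(-\eta,-\eta')=\chi X_v(\eta,\eta')$. So each of $\lambda=1$ and $\lambda=-1$ gives one tube of rank $2$. This is (5). ∎

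**Comparison of labels.** In $\operatorname{Ind}M$, each point of the walk over $0$ gives one basis vector at $+$ and one at $-$. This is the symbol $\gamma\gamma^{-1}$ of [DLLR], with the signs of their Appendix B. A symmetric walk is folded in half, and each fixed point gives a single vector at $+$ or $-$, according to the sign of $s$. Thus:

- the two summands of $\operatorname{Ind}M(w(v^{-1}v))$ are their 1-ex-string pair;
- $\operatorname{Ind}M(w(u))$ is their full ex-string module;
- the modules $X_v(\eta,\eta')$ are their 2-ex-string modules;
- the mouths in (6) are their ex-band modules.

In (5) they require only that $vv^{-1}$ is not a proper power of a word of even length. This is equivalent to our condition, because an odd period would give $Z$ both a half-turn and a reflection.

## 5. Rank vectors

A module $X$ is *locally free* if each $X_i$ is free over $e_iHe_i$. An indecomposable is *$\tau$-locally free* if all its $\tau$-translates are locally free. Let $\mathcal R$ be the set of rank vectors of the $\tau$-locally free modules, and $\Delta^+$ the set of positive roots.

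In type $\widetilde{CD}_n$ put

$$\delta=\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_++\alpha_-,\qquad \nu=\alpha_+-\alpha_-.$$

The vectors $\delta\pm\nu=s_\pm s_{n-1}\cdots s_2\alpha_1$ are long real roots. Since $Q$ is a tree, any orientation is reached from that of §4 by reflections at sinks or sources. Let $w$ be the corresponding Weyl group element, and put $\beta_\pm=w(\delta\pm\nu)$. These are the vectors $\beta_1,\beta_2$ of [DLLR].

**Theorem C** [DLLR]. *In cases (1) and (4) of Theorem A, $\mathcal R=\Delta^+$. In case (5),*

$$\mathcal R=\Delta^+\cup\{\beta_\pm+(2r+1)\delta:r\ge0\}.$$

The first assertion predates [DLLR]: it is classical in case (1), and is [HLS, Thm. C] in case (4). For case (5) we quote the following, as [DLLR] do.

- The $\tau$-locally free $\Sigma$-modules are the preprojectives, the preinjectives and the modules in tubes [HLS, Thm. B].
- Preprojective and preinjective indecomposables have real roots as rank vectors [GLS, Prop. 11.6].
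- Reflection at a sink or source $i$ gives a bijection on $\tau$-locally free modules, apart from the one of rank $\alpha_i$. It acts on rank vectors by $s_i$ [GLS, Props. 9.4 and 11.8].
- In affine type, $\Delta^+\subseteq\mathcal R$ [LS, Thm. 2].
- In type $\widetilde{CD}_n$, the imaginary roots are the nonzero multiples of $\delta$. For a short real root $\alpha$, every $\alpha+j\delta$ is a root. For a long one, $\alpha+j\delta$ is a root exactly when $j$ is even [Ca, Thm. 17.17].

*Proof.* We must find the non-roots in $\mathcal R$. Reflections permute the roots and fix $\delta$, so we may use the orientation of §4.

The functor $\operatorname{Res}$ preserves and detects local freeness, and commutes with $\tau$. So the $\tau$-locally free $\Lambda$-modules are also the preprojectives, the preinjectives and the modules in tubes. Only tubes can contribute non-roots. Each rank vector in a tube is a sum of consecutive mouth ranks.

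In the tube (4) of Theorem B, the mouth ranks are $\alpha_2,\dots,\alpha_{n-1}$ and $\delta-(\alpha_2+\dots+\alpha_{n-1})$. Their consecutive sums have the form $m\delta$ or $m\delta\pm(\alpha_i+\dots+\alpha_j)$ with $2\le i\le j\le n-1$. All of these are roots.

In every other tube, $\operatorname{Res}X$ has the same even dimension $2m$ at all vertices. Therefore

$$\operatorname{rank}X=m\delta+\tfrac t2\,\nu,\qquad t=\dim X_+-\dim X_-=\operatorname{tr}(s|M_0).$$

At the mouths of the tubes (6), $s$ permutes the fibres over $0$ without fixing any. So $t=0$ throughout these tubes.

For $X_v(\eta,\eta')$, the number $m$ is the length of $v$ and $t=\eta+\eta'$. The two mouth modules of a tube (5) have opposite traces, so $t\in\{0,\pm2\}$ throughout that tube.

Hence the only possible non-roots are the vectors $m\delta\pm\nu$ with $m\ge1$. All of these occur: take $v$ to consist of $m$ plus signs and $\eta=\eta'=\pm1$. Finally, $m\delta\pm\nu=\beta_\pm+(m-1)\delta$ fails to be a root exactly when $m$ is even. ∎
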